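\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[matrix,arrow,curve]{xy}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ff}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\fp}{{\mathrm{fp}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\ind}{{\mathrm{ind}}}
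\newcommand{\et}{\text{\rm\'et}}
\newcommand{\shs}{SH_{S^1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}
\newtheorem*{question}{Question}

\begin{document}

\title[Homology theories on rings and motivic homotopy theory]{Continuous homology theories on rings and motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A functor on commutative rings which commutes with filtered colimits
and has the Mayer--Vietoris property for Milnor squares is shown to
be a Nisnevich sheaf and to satisfy Beauville--Laszlo gluing. No
other hypothesis is needed, and the functor may take values in
spaces. Stable motivic homotopy theory is then recovered from the
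homotopy theory of rings, with no Grothendieck topology among the
axioms. Over any commutative ring, the $S^1$-stable category of Morel
and Voevodsky is equivalent to the category of continuous homology
theories on ind-smooth algebras. Over a field of characteristic zero
these theories extend to all associative algebras, and the universal
continuous bivariant theory of algebras computes the $S^1$-stable
motivic homotopy classes of maps between smooth affine varieties.
Descent for arbitrary blow-ups, in contrast, does not follow from the
axioms.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Milnor's exact sequence for the $K$-groups of a cartesian square of
rings
\begin{equation}\label{milnor}
 \vcenter{\xymatrix{R\ar[r]\ar[d]&S\ar[d]^p\\
           \bar R\ar[r]&\bar S}}
\end{equation}
with $p$ surjective suggested that rings should have homology
theories, as spaces do. The square glues two affine schemes along a
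closed subscheme of one of them, and the polynomial ring provides a
cylinder. Karoubi--Villamayor~\cite{KV} and Gersten~\cite{Ge} built
the first theories from these two notions. Weibel's homotopy
$K$-theory~\cite{W} is homotopy invariant and has a Mayer--Vietoris
sequence for every square~\eqref{milnor}. Garkusha~\cite{G} took these
properties as axioms. He constructed a model category of functors
satisfying them and a triangulated category of rings. If matrix
stability is imposed as well, one arrives at the category $kk$ of
Corti\~nas and Thom~\cite{CT,G1}.

The affine line is also the interval of a second homotopy theory, that
of Morel and Voevodsky~\cite{MV}. Its gluing axiom, Nisnevich descent,
concerns open subschemes and \'etale neighbourhoods. The two
constructions are presented as analogous in~\cite{G}, and the analogy
is pursued in~\cite{G2}. Since then it has been understood when
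descent implies the Mayer--Vietoris property. Bhatt--Mathew~\cite{BM}
and Elmanto--Hoyois--Iwasa--Kelly~\cite{EHIK1} found criteria for
$v$-sheaves and for cdh sheaves respectively, and it is shown
in~\cite{EHIK2} that the theory represented by any motivic
$\bb P^1$-spectrum has this property.

We prove that there is an implication in the opposite direction. Call
a functor {\it excisive\/} if it takes the zero ring to a final object
and the squares~\eqref{milnor} to homotopy cartesian squares. Call it
{\it continuous\/} if it commutes with filtered colimits. Let $k$ be a
commutative ring.

\begin{theo}
Let $F$ be a continuous excisive functor from commutative $k$-algebras
to spaces, to spectra, or to any compactly generated
$\infty$-category. Then $F$ is a Nisnevich sheaf. Moreover, if
$f\in R$ is not a zero divisor and $\wh R$ is the $f$-adic completion
of $R$, then
$$F(R)\simeq F(R[1/f])\times_{F(\wh R[1/f])}F(\wh R).$$
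\end{theo}

Neither homotopy invariance nor matrix stability is assumed here. The
result is a special case of a density theorem, which also holds for
noncommutative rings: a homomorphism with dense image behaves like a
surjection with respect to open subrings.

By a {\it continuous homology theory\/} we mean a continuous,
excisive, homotopy invariant functor to spectra. By the first theorem
each of them defines a motivic $S^1$-spectrum. The next result says
that these three axioms of Eilenberg--Steenrod type characterize the
category $\shs(k)$ of motivic $S^1$-spectra.

\begin{theo}
For every commutative ring $k$, the $\infty$-category of continuous
homology theories on ind-smooth $k$-algebras is equivalent to
$\shs(k)$. The functors to spaces satisfying the same three axioms
form a full subcategory of the $\infty$-category of motivic spaces,
and it contains every motivic loop space.
\end{theo}

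We then pass to the category $\Re$ of all commutative algebras or of
all associative algebras. There is a universal continuous homology
theory $j:\Re\to D^c(\Re)$. Its target is the continuous version of
Garkusha's triangulated category of rings.

\begin{theo}
Let $k$ be a field of characteristic zero. Every motivic
$S^1$-spectrum extends canonically to a continuous homology theory on
$\Re$. For smooth commutative $k$-algebras $A,B$ and $n\in\bb Z$ there
are isomorphisms, compatible with composition,
$$\Hom_{D^c(\Re)}(jA,\Omega^njB)\cong
 \Hom_{\shs(k)}(\Sigma^n\Sigma^\infty_+\Spec B,\Sigma^\infty_+\Spec A).$$
\end{theo}

Thus the compact part of $\shs(k)$ embeds contravariantly in the
continuous stable homotopy theory of associative rings. The proof uses
resolution of singularities, and we do not know whether the theorem
holds in positive characteristic. After stabilization with respect to
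$\bb G_m$ there is an extension theorem over every ground ring:
$SH(k)$ is the quotient of the category of bigraded continuous
homology theories by those which vanish on smooth algebras
(Theorem~\ref{bigraded}).

One may ask whether the axioms imply cdh descent as well. They do not.

\begin{theo}
Over a field of characteristic zero there is a non-zero continuous
homology theory on $\Re$ which vanishes on all smooth commutative
algebras.
\end{theo}

Gluing along completions was known in several particular settings. See
Karoubi~\cite{K} for $K$-theory, Land--Tamme~\cite{LT} for localizing
invariants, Beauville--Laszlo~\cite{BL} for modules, and~\cite{BM} for
arc-sheaves. These proofs use categories of modules or start from a
descent property. Motivic homotopy theory has also been compared with
localizing motives, most recently by Tan~\cite{T}. In that setting
full faithfulness is obtained after passing to modules over
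$K$-theory.

Some of our tools have well-known sources. The ring $R+tR[1/f][t]$ is
both a fibre product and a filtered colimit of polynomial rings; this
underlies Quillen's patching lemma~\cite{Q} and Vorst's localization
theorem~\cite{Vo}. Our arguments extend this observation to the case
where the centre $t=0$ is defined only over the completion. They are
close in spirit to a method of Gabber used in~\cite{BC}, which assumes
invariance under henselian pairs. The reduction to a normal bundle in
Section~\ref{smooth} follows the proof of homotopy purity
in~\cite{MV}. The passage from ind-smooth algebras to all algebras
rests on~\cite{V} and~\cite{EHIK1}.

\subsubsection*{Organization of the paper}
Section~\ref{prel} contains the definitions. The density theorem and
its consequences are proved in Section~\ref{density}. Homology
theories on ind-smooth algebras are identified with motivic
$S^1$-spectra in Section~\ref{smooth}. In Section~\ref{all} we extend
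them to all algebras and compute morphisms in $D^c(\Re)$.
Section~\ref{stab} treats stabilization with respect to $\bb G_m$, and
Section~\ref{sing} constructs a theory which vanishes on smooth
algebras. The main results quoted from the literature are stated in
the Addendum.

\section{Preliminaries}\label{prel}

Throughout, $k$ is a commutative ring. Algebras are $k$-algebras with
unit, and homomorphisms preserve the unit. The symbol $\Re$ denotes
either the category $\Alg_k$ of associative algebras or the category
$\CAlg_k$ of commutative algebras. We write $\Re^\fp$ for its finitely
presented objects. Smooth algebras are commutative and finitely
presented, and they form a full subcategory $\Sm_k$ of $\Re^\fp$.
Filtered colimits of smooth algebras are called {\it ind-smooth\/} and
form a full subcategory $\Sm_k^\ind$ of $\CAlg_k$. We often write
$R_f$ for $R[1/f]$.

Functors take values in $\infty$-categories, so that their limits and
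colimits are homotopy limits and colimits. Mapping spaces are denoted
by $\Map$ and mapping spectra by $\map$.

A {\it Milnor square\/} is a cartesian square~\eqref{milnor} of
algebras with $p$ surjective. The kernel $I$ of $p$ is then identified
with the kernel of $R\to\bar R$.

\begin{defs}
A functor $F$ on $\Re$ or on $\Sm_k^\ind$ is called
\begin{enumerate}
\item {\it continuous\/} if it preserves filtered colimits;
\item {\it excisive\/} if $F(0)$ is a final object and $F$ takes every
Milnor square whose four corners lie in its domain to a cartesian
square;
\item {\it homotopy invariant\/} if $F(A)\to F(A[t])$ is an
equivalence for all $A$.
\end{enumerate}
A functor to a presentable stable $\infty$-category having all three
properties is a {\it continuous homology theory}. The target is the
category of spectra unless another one is specified. The continuous
homology theories with values in spectra form $\infty$-categories
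$\HT(\Re)$ and $\HT(\Sm_k^\ind)$.
\end{defs}

Continuous functors on $\Re$ are the same as arbitrary functors on
$\Re^\fp$. Likewise, continuous functors on $\Sm_k^\ind$ are the same
as functors on $\Sm_k$. A homotopy invariant functor inverts the
inclusion $A_0\to A$ for every $\bb N$-graded algebra $A$, because of
the homotopy $a_n\mapsto a_nt^n$.

\begin{rem}
Rings without unit are allowed in~\cite{G}. For pointed functors this
makes no difference. An excisive functor extends to them by
$F(I)=\fib(F(k\oplus I)\to F(k))$, and the extension inherits each of
the three properties. Excisive homotopy invariant functors are thus
the quasi-fibrant functors of~\cite{G}, for the family of all
surjections.
\end{rem}

A {\it Nisnevich square\/} is a square of commutative algebras
\begin{equation}\label{nis}
 \vcenter{\xymatrix{R\ar[r]\ar[d]&S\ar[d]\\
           R_f\ar[r]&S_f}}
\end{equation}
in which $R\to S$ is \'etale and $R/f\cong S/f$. A functor is a
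Nisnevich sheaf if and only if it takes $0$ to a final object and
these squares to cartesian squares (Theorem~\ref{A-nis}). A
{\it motivic space\/} is a homotopy invariant Nisnevich sheaf of
spaces on $\Sm_k$. Homotopy invariant Nisnevich sheaves of spectra on
$\Sm_k$ form the $\infty$-category $\shs(k)$. It is compactly
generated by the objects $\Sigma^\infty_+\Spec A$, $A\in\Sm_k$.

\section{The density theorem}\label{density}

In this section $F$ is a continuous excisive functor from $\Re$ to a
compactly generated $\infty$-category. It need not be homotopy
invariant.

\subsection{Dense homomorphisms}

Fix an algebra $A\in\Re$ and a subalgebra $A_0\subset A$. By a
{\it pair\/} $(C,C_0)$ we mean a homomorphism $A\to C$ in $\Re$
together with a subalgebra $C_0\subset C$ containing the image of
$A_0$. A morphism of pairs is a homomorphism under $A$ which respects
the subalgebras. Call $C_0$ {\it small\/} if it is generated by the
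image of $A_0$ and finitely many further elements. Put
$$L(C,C_0)=F(C_0)\times_{F(C)}F(A).$$
The pair $(A,A_0)$ is initial, and $L(A,A_0)=F(A_0)$.

\begin{lem}\label{pairs}
$(1)$ $L(C,C_0)$ is the filtered colimit of the objects $L(C,C_1)$,
where $C_1$ runs over the small subalgebras of $C_0$.

$(2)$ If $g:C'\to C$ is a surjective homomorphism under $A$, then
$L(C',g^{-1}C_0)\to L(C,C_0)$ is an equivalence.
\end{lem}

\begin{proof}
The first statement holds because $F$ is continuous and filtered
colimits commute with fibre products in its target. The second follows
by applying $F$ to the Milnor square $g^{-1}C_0=C'\times_CC_0$.
\end{proof}

\begin{thm}[Density]\label{dense}
Let $B\in\Re$ carry a ring topology, and let $B_0\subset B$ be an open
subalgebra. Let $\phi:A\to B$ be a homomorphism in $\Re$ with dense
image, and put $A_0=\phi^{-1}(B_0)$. Then the map
$$F(A_0)\longrightarrow F(A)\times_{F(B)}F(B_0)$$
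is an equivalence.
\end{thm}

\begin{proof}
Replacing $F$ by $\Map(c,F(-))$ for a compact object $c$, we may
assume that $F$ takes values in spaces. Put $X=F(A_0)$. Then $L$ takes
values in spaces under $X$. All maps of spaces and all homotopies in
this proof are under $X$.

Let $P\in\Re$ be obtained from $A$ by freely adjoining a variable
$y_b$ for each $b\in B$. Let $\pi:P\to B$ extend $\phi$ by
$\pi(y_b)=b$, and put $Q=\pi^{-1}(B_0)$. By Lemma~\ref{pairs}(2) we
have $L(P,Q)\simeq L(B,B_0)$. So we must show that $X\to L(P,Q)$ is an
equivalence.

Let $K$ be obtained from $X$ by attaching one cell, of any dimension
$n\geq0$, and let $\alpha:K\to L(P,Q)$ be a map. It suffices to show
that every such $\alpha$ factors through $X$ up to homotopy, for this
says that $X\to L(P,Q)$ is surjective on $\pi_0$ and has trivial
relative homotopy sets at every base point. The space $K$ is a compact
object of the category of spaces under $X$. By Lemma~\ref{pairs}(1),
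$\alpha$ comes from a map
$$\alpha_0:K\longrightarrow L(P,Q_0)$$
with $Q_0\subset Q$ small.

Let $P'$ be obtained from $A$ by freely adjoining two families of
variables $y_b,z_b$. Define homomorphisms $i_1,i_2:P\to P'$ and
$\nabla:P'\to P$ under $A$ by
$$i_1(y_b)=y_b,\qquad i_2(y_b)=z_b,\qquad \nabla(y_b)=\nabla(z_b)=y_b.$$
Put $Q'=\nabla^{-1}(Q_0)$. By Lemma~\ref{pairs}(2), $\nabla$ induces
an equivalence $L(P',Q')\to L(P,Q_0)$. Both $i_1$ and $i_2$ induce
sections of it. Hence $i_1\alpha_0$ and $i_2\alpha_0$ are homotopic as
maps to $L(P',Q')$. Using compactness of $K$ again, we find a small
subalgebra $Q_1\subset Q'$, containing $i_1(Q_0)$ and $i_2(Q_0)$, such
that
\begin{equation}\label{homotopic}
 i_1\alpha_0\simeq i_2\alpha_0:K\longrightarrow L(P',Q_1).
\end{equation}

Let $h_1,\dots,h_m$ generate $Q_1$ together with $A_0$. For a family
$c=(c_b)_{b\in B}$ of elements of $B$, let $h_i(c)\in B$ be the result
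of substituting $y_b=b$ and $z_b=c_b$ in $h_i$. It depends
continuously on finitely many of the $c_b$. For the family $c_b=b$ it
equals $\pi\nabla(h_i)$, which belongs to $B_0$. Since $B_0$ is open
and $\phi(A)$ is dense, there are elements $a_b\in A$ such that
$$h_i\bigl((\phi(a_b))_b\bigr)\in B_0,\qquad i=1,\dots,m.$$

Define $g:P'\to P$ under $A$ by $g(y_b)=y_b$ and $g(z_b)=a_b$. The
last condition says that $g(Q_1)\subset Q$. We have $gi_1=\id_P$. The
homomorphism $gi_2$ takes values in $A\subset P$, and it sends $Q_0$
to $A\cap Q=A_0$. Thus $gi_2:(P,Q_0)\to(P,Q)$ factors through the pair
$(A,A_0)$. Applying $g$ to~\eqref{homotopic} gives
$$\alpha\simeq gi_1\alpha_0\simeq gi_2\alpha_0,$$
and the last map factors through $L(A,A_0)=X$.
\end{proof}

\subsection{Formal gluing}

We say that $F$ is {\it nil invariant\/} if it inverts $A\to A/N$ for
every nil ideal $N$.

\begin{thm}\label{gluing}
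Let $R\to S$ be a homomorphism in $\Re$, and let $f\in R$ be central
with central image in $S$. Suppose that $R/f^n\cong S/f^n$ for all
$n\geq1$, and that one of the following holds:
\begin{enumerate}
\item the ideal $T_R$ of $f$-power torsion elements of $R$ maps
isomorphically onto the corresponding ideal $T_S$ of $S$;
\item $F$ is nil invariant.
\end{enumerate}
Then $F(R)\simeq F(R_f)\times_{F(S_f)}F(S)$.
\end{thm}

\begin{proof}
Put $R'=R/T_R\subset R_f$ and $S'=S/T_S\subset S_f$. We first check
that $R'/f^n\cong S'/f^n$. Let $s\in S$ satisfy $f^ms=0$, and choose
$r\in R$ congruent to $s$ modulo $f^nS$. Then $f^mr$ vanishes in
$S/f^{m+n}$, so that $f^mr=f^{m+n}r_1$ for some $r_1\in R$. The
element $r-f^nr_1$ lies in $T_R$ and is congruent to $s$. Hence $T_R$
and $T_S$ have the same image in $R/f^n=S/f^n$, as required.

Give $S_f$ the ring topology in which the subgroups $f^nS'$ form a
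basis of neighbourhoods of zero. The subalgebra $S'$ is open. The
isomorphisms $R'/f^n\cong S'/f^n$ show that the image of $R_f$ is
dense and that the preimage of $S'$ in $R_f$ is $R'$. By
Theorem~\ref{dense},
$$F(R')\simeq F(R_f)\times_{F(S_f)}F(S').$$
It remains to prove that $F(R)\simeq F(R')\times_{F(S')}F(S)$.

In case (1) we have a Milnor square $R=R'\times_{S'}S$. In case (2)
note that $T_R\cap fR$ is a nil ideal, and that the quotient of $R$ by
it is $R'\times_{R'/f}R/f$. Therefore
$$F(R)\simeq F(R')\times_{F(R'/f)}F(R/f).$$
The same formula holds for $S$. Since $R/f=S/f$ and $R'/f=S'/f$, the
claim follows.
\end{proof}

\begin{cor}\label{sheaf}
Every continuous excisive functor from $\CAlg_k$ to a compactly
generated $\infty$-category is a Nisnevich sheaf.
\end{cor}

\begin{proof}
In a square~\eqref{nis} the algebra $S$ is flat over $R$ and
$R/f\cong S/f$. Hence $N\cong N\otimes_RS$ for every $f$-power torsion
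$R$-module $N$. In particular $R/f^n\cong S/f^n$ and
$T_R\cong T_R\otimes_RS=T_S$. Now apply Theorems~\ref{gluing}
and~\ref{A-nis}.
\end{proof}

If $f$ is not a zero divisor in $R$, then it is not a zero divisor in
$\wh R$, and condition (1) holds for $R\to\wh R$. This proves the
first theorem of the Introduction.

\begin{exs}
(1) By Theorem~\ref{A-SH}, compact motivic spectra form a continuous,
excisive, nil invariant functor $R\mapsto SH(R)^\omega$ to small
$\infty$-categories. Consequently
$$SH(R)^\omega\simeq SH(R_f)^\omega\times_{SH(\wh R_f)^\omega}SH(\wh R)^\omega$$
for every commutative ring $R$ and every $f\in R$.

(2) Let $\ff X$ be a quasi-separated algebraic stack, locally of
finite presentation over $k$. The functor $R\mapsto\ff X(R)$ is
continuous. It is excisive because Milnor squares give pushouts of
quasi-separated algebraic stacks~\cite{AHHR}. So morphisms to $\ff X$
glue whenever condition (1) of Theorem~\ref{gluing} holds, with no
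noetherian or flatness hypothesis. Compare~\cite{Bh,HR}.
\end{exs}

\section{Homology theories on smooth rings}\label{smooth}

The ground ring $k$ is still arbitrary. We compare excision on
$\Sm_k^\ind$ with Nisnevich descent on $\Sm_k$.

\subsection{Dilatations}

The proof of Theorem~\ref{dense} uses singular algebras. For homotopy
invariant functors there is a shorter argument, which stays inside
$\Sm_k^\ind$ and does not need a compactly generated target.

\begin{prop}\label{dilate}
Let $F$ be a continuous, excisive, homotopy invariant functor from
$\Sm_k^\ind$ to a presentable $\infty$-category. Then its restriction
to $\Sm_k$ is a Nisnevich sheaf.
\end{prop}

\begin{proof}
Consider a square~\eqref{nis} of smooth algebras. Let $b_0\in S^d$ be
a tuple generating $S$ over $R$. Since $S=R+fS$, we can choose
inductively tuples $c_n\in R^d$ and $b_{n+1}\in S^d$ with
$b_n=c_n+fb_{n+1}$. Let $P_n=R[y_n]$ be the polynomial algebra on a
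tuple $y_n$ of $d$ variables. Define $P_n\to P_{n+1}$ by
$y_n\mapsto c_n+fy_{n+1}$, and put $Q=\colim P_n$. The assignments
$y_n\mapsto b_n$ give a surjection $Q\to S$. The transition maps
become isomorphisms after inverting $f$, so $Q_f=R_f[y_0]$.

For an $R$-module $N$, let $H_1(N)$ and $H_0(N)$ be the kernel and the
cokernel of $f$ on $N$. We have $H_i(P_n)=H_i(R)[y_n]$. Since $f$ acts
as zero on $H_i(R)$, the transition map is evaluation at $c_n$
followed by the inclusion of the constants. Thus
$H_i(R)\cong H_i(Q)$. Also $H_i(R)\cong H_i(S)$, as in the proof of
Corollary~\ref{sheaf}. By the snake lemma, $f$ acts bijectively on the
kernel of $Q\to S$. It follows that
$$Q=Q_f\times_{S_f}S.$$
This is a Milnor square of ind-smooth algebras, so $F$ takes it to a
cartesian square. By homotopy invariance and continuity, the maps
$F(R)\to F(Q)$ and $F(R_f)\to F(Q_f)$ are equivalences. Hence $F$
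takes~\eqref{nis} to a cartesian square.
\end{proof}

\subsection{The functor $\wt{\cc X}$}

For $A\in\Re^\fp$ let $h_A$ be the functor $\Hom(A,-)$ on $\Sm_k$.

\begin{defs}
Let $\cc X$ be a motivic space. We denote by $\wt{\cc X}$ the
continuous functor on $\Re$ given on finitely presented algebras by
$$\wt{\cc X}(A)=\Map(h_A,\cc X)=\lim_{A\to C}\cc X(C),$$
where $C$ runs over the smooth algebras under $A$. For $E\in\shs(k)$
the functor $\wt E$ is defined by the same limit.
\end{defs}

Thus $\wt{\cc X}$ is the right Kan extension of $\cc X$ to $\Re^\fp$,
extended by continuity. On ind-smooth algebras it is the continuous
extension of $\cc X$.

\begin{lem}\label{tilde}
The functor $\wt{\cc X}$ is a homotopy invariant Nisnevich sheaf on
$\CAlg_k$.
\end{lem}

\begin{proof}
Let $A$ be finitely presented and let $A'$ be smooth over $A$.
Colimits of presheaves are stable under base change, so $h_{A'}$ is
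the colimit of the functors $h_{A'\otimes_AC}$ over the smooth
algebras $C$ under $A$. Hence
$$\wt{\cc X}(A')=\lim_{A\to C}\cc X(A'\otimes_AC).$$
Apply this to $A[t]$ and to the corners of a Nisnevich square over
$A$. This proves both properties for finitely presented algebras. The
general case follows by continuity, since every Nisnevich square is a
filtered colimit of finitely presented ones.
\end{proof}

\subsection{Excision for motivic loop spaces}

Let $S\to\bar S$ be a surjection of commutative algebras with kernel
$I$. An {\it \'etale neighbourhood\/} of it is an \'etale homomorphism
$S\to S'$ such that $S/I\cong S'/IS'$. We need two standard facts
about smooth algebras.

\begin{lem}\label{approx}
Every surjection $S\to\bar S$ of ind-smooth algebras is a filtered
colimit of surjections of smooth algebras.
\end{lem}

\begin{proof}
It is enough to show that a morphism to $S\to\bar S$ from an arrow
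$S_0\to\bar S_0$ of finitely presented commutative algebras factors
through a surjection of smooth algebras. Factor $S_0\to S$ through a
smooth algebra $S_1$. Then factor
$S_1\otimes_{S_0}\bar S_0\to\bar S$ through a smooth algebra
$\bar S_1$. Choose generators $z_1,\dots,z_m$ of $\bar S_1$, and lift
their images in $\bar S$ to $S$. The resulting surjection
$S_1[z_1,\dots,z_m]\to\bar S_1$ from a polynomial algebra over $S_1$
gives the factorization.
\end{proof}

\begin{lem}\label{tube}
Let $S\to\bar S$ be a surjection of smooth algebras with kernel $I$,
and put $N=\Sym_{\bar S}(I/I^2)$. Then $S\to\bar S$ and $N\to\bar S$
have a common \'etale neighbourhood.
\end{lem}

\begin{proof}
By Theorem~\ref{A-ring}(2) there is an \'etale neighbourhood $S\to S'$
such that $S'\to\bar S$ has a section. The $\bar S$-module $I/I^2$ is
finitely generated and projective, so $IS'\to I/I^2$ has an
$\bar S$-linear section. We obtain a homomorphism $u:N\to S'$ over
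$\bar S$ which induces an isomorphism of conormal modules.

The conormal sequences show that
$S'\otimes_N\Omega_{N/k}\to\Omega_{S'/k}$ is an isomorphism modulo
$IS'$. Moreover $IS'=N_+S'+I^2S'$, where $N_+$ is the kernel of
$N\to\bar S$. By Nakayama's lemma we can invert an element of $1+IS'$
so that the map of differentials becomes an isomorphism and
$IS'=N_+S'$. Then $u$ is an \'etale neighbourhood.
\end{proof}

\begin{prop}\label{loops}
Let $\cc X$ be a pointed motivic space, and let~\eqref{milnor} be a
Milnor square of commutative algebras in which $S$ and $\bar S$ are
ind-smooth. Then the map
$$\gamma_S:\wt{\cc X}(R)\longrightarrow
 \wt{\cc X}(S)\times_{\wt{\cc X}(\bar S)}\wt{\cc X}(\bar R)$$
has contractible fibre over the base point. In particular,
$\Omega\gamma_S$ is an equivalence.
\end{prop}

\begin{proof}
Write $S\to\bar S$ as a filtered colimit of surjections
$S_i\to\bar S_i$ of smooth algebras. Put
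$\bar R_i=\bar R\times_{\bar S}\bar S_i$ and
$R_i=S_i\times_{\bar S_i}\bar R_i$. The given square is the filtered
colimit of these Milnor squares. So we may assume that $S$ and
$\bar S$ are smooth.

Keep $\bar R\to\bar S$ fixed. We claim that the fibre of $\gamma_S$
does not change when $S$ is replaced by an \'etale neighbourhood $S'$.
Put $R'=S'\times_{\bar S}\bar R$. By Theorem~\ref{A-ring}(1), $R'$ is
an \'etale neighbourhood of $R\to\bar R$, and $R'\otimes_RS=S'$. Since
$R_x=S_x$ for every $x\in I$, the complements of $V(I)$ in $\Spec R$
and in $\Spec S$ are the same scheme $U$. It is quasi-compact, because
$I$ is a finitely generated ideal of $S$. Its preimages in $\Spec R'$
and in $\Spec S'$ are also the same scheme $U'$. Lemma~\ref{tilde} and
Theorem~\ref{A-nis} give
$$\wt{\cc X}(R)\simeq\wt{\cc X}(R')\times_{\wt{\cc X}(U')}\wt{\cc X}(U),\qquad
  \wt{\cc X}(S)\simeq\wt{\cc X}(S')\times_{\wt{\cc X}(U')}\wt{\cc X}(U).$$
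Therefore
$\wt{\cc X}(R)\simeq\wt{\cc X}(R')\times_{\wt{\cc X}(S')}\wt{\cc X}(S)$.
This means that $\gamma_S$ is a base change of $\gamma_{S'}$ along a
pointed map, and the claim follows.

By Lemma~\ref{tube} we may now assume that $S=N$. Then
$S=\bar S\oplus N_+$ and $R=\bar R\oplus N_+$ are graded algebras. By
homotopy invariance, $\wt{\cc X}$ inverts both $S\to\bar S$ and
$R\to\bar R$. So $\gamma_N$ is an equivalence.
\end{proof}

Together these results give the second theorem of the Introduction.

\begin{thm}\label{equiv}
Let $k$ be any commutative ring.

$(1)$ Restriction to $\Sm_k$ identifies the continuous, excisive,
homotopy invariant functors from $\Sm_k^\ind$ to spaces with a full
subcategory of the motivic spaces. This subcategory contains
$\Omega\cc X$ for every pointed motivic space $\cc X$.

$(2)$ Restriction to $\Sm_k$ is an equivalence
$\HT(\Sm_k^\ind)\simeq\shs(k)$.
\end{thm}

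\begin{proof}
Restriction is an equivalence between continuous functors on
$\Sm_k^\ind$ and functors on $\Sm_k$. It preserves and reflects
homotopy invariance. So (1) follows from Propositions~\ref{dilate}
and~\ref{loops}.

For (2) it remains to show that the continuous extension of
$E\in\shs(k)$ is excisive. This can be checked on the spaces
$\Omega^\infty\Sigma^nE$. Each of them is the loop space of the
pointed motivic space $\Omega^\infty\Sigma^{n+1}E$, so (1) applies.
\end{proof}

\begin{rem}
The subcategory in (1) is proper in general. Let $k$ be a field, and
put
$$\cc X(C)=\{(u,v)\in C^\times\times C^\times\mid (u-1)C+(v-1)C+\Ann(v-1)=C\}.$$
On smooth algebras this is a Nisnevich subsheaf of the homotopy
invariant sheaf $\bb G_m^2$, hence a motivic space. The formula
commutes with filtered colimits. Take
$$S=k(s)[t]_{(t)},\qquad \bar S=k(s),\qquad \bar R=k[s]_{(s)}.$$
Then $R=\bar R+tS$ is the union of the local rings
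$k[s,t/s^n]_{(s,t/s^n)}$, so it is ind-smooth. The pair $(1+s,1+t)$
defines compatible elements of $\cc X(S)$ and $\cc X(\bar R)$, but it
does not belong to $\cc X(R)$.
\end{rem}

\section{The triangulated category $D^c(\Re)$}\label{all}

In this section $k$ is a field of characteristic zero.

\subsection{Extension to all algebras}

Let $A_\ab$ be the largest commutative quotient of an associative
algebra $A$.

\begin{lem}\label{abel}
If $F\in\HT(\CAlg_k)$, then $A\mapsto F(A_\ab)$ is a continuous
homology theory on $\Alg_k$.
\end{lem}

\begin{proof}
Continuity and homotopy invariance are clear. Extend $F$ to
commutative algebras without unit as in Section~\ref{prel}. It
vanishes on algebras with zero multiplication, because they are
positively graded. By excision it vanishes on nilpotent algebras, and
by continuity on nil algebras.

Consider a Milnor square~\eqref{milnor} in $\Alg_k$. Let $I_R$ and
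$I_S$ be the images of $I$ in $R_\ab$ and $S_\ab$. We must show that
$F(I_R)\to F(I_S)$ is an equivalence. The map $I_R\to I_S$ is
surjective, so it suffices to show that its kernel is nil.

Let $\chi$ be a homomorphism from $R$ to a field, and suppose that
$\chi(x)\neq0$ for some $x\in I$. For $s\in S$ put
$\chi'(s)=\chi(xsx)/\chi(x)^2$. Then
$\chi(xs)=\chi(sx)=\chi'(s)\chi(x)$, and the equality
$\chi(xstx)=\chi(xs)\chi(tx)$ shows that $\chi'$ is multiplicative.
Thus every homomorphism from $R$ to a field either kills $I$ or
extends to $S$. In both cases it kills any element of $I$ which
vanishes in $S_\ab$. Such an element is therefore nilpotent in
$R_\ab$.
\end{proof}

\begin{defs}
A continuous homology theory on $\Re$ is {\it singular\/} if it
vanishes on all smooth algebras.
\end{defs}

\begin{thm}\label{extend}
For every $E\in\shs(k)$ the functor $\wt E$ is a continuous homology
theory on $\Re$. The functor $E\mapsto\wt E$ is a fully faithful right
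adjoint to the restriction $\HT(\Re)\to\shs(k)$. In particular,
$\shs(k)$ is the Verdier quotient of $\HT(\Re)$ by the singular
theories.
\end{thm}

\begin{proof}
Suppose first that $\Re=\CAlg_k$. The functor $\wt E$ is continuous by
definition, and it is homotopy invariant by Lemma~\ref{tilde}. By
Theorem~\ref{A-cdh}(1) it is the continuous extension of a cdh sheaf.
By Theorem~\ref{A-cdh}(2) it is enough to check excision for the
Milnor squares
$$V=V_{\ff p}\times_{\kappa(\ff p)}V/\ff p,$$
where $V\supset k$ is a valuation ring and $\ff p$ is a prime ideal.
All four corners are valuation rings containing $k$, so they are
ind-smooth by Theorem~\ref{A-ring}(3). Hence Theorem~\ref{equiv}(2)
applies.

If $\Re=\Alg_k$, then $h_A=h_{A_\ab}$ for every finitely presented
$A$. So $\wt E(A)=\wt E(A_\ab)$ for all $A$, and we use
Lemma~\ref{abel}.

In both cases restriction takes values in $\shs(k)$ by
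Proposition~\ref{dilate}. The remaining statements hold because
$\wt E|_{\Re^\fp}$ is the right Kan extension of $E$ along a fully
faithful functor.
\end{proof}

\subsection{The universal continuous homology theory}

Let $\cc P$ be the $\infty$-category of presheaves of spectra on
$\Re^\fp$, and put $y(B)=\Sigma^\infty_+\Hom(-,B)$ for $B\in\Re$. The
functor $y$ is continuous. Define $D^c(\Re)$ as the quotient of
$\cc P$ by the localizing subcategory generated by
\begin{itemize}
\item[$\diamond$] the object $y(0)$;
\item[$\diamond$] the cofibres of $y(A)\to y(A[t])$ for $A\in\Re^\fp$;
\item[$\diamond$] the total cofibres of $y$ on the Milnor
squares~\eqref{milnor} with $S,\bar S,\bar R\in\Re^\fp$.
\end{itemize}
Every Milnor square is a filtered colimit of squares of the last kind;
one adds variables as in Lemma~\ref{approx}. Hence the induced functor
$j:\Re\to D^c(\Re)$ is a continuous homology theory. It is universal:
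for every presentable stable $\cc V$, composition with $j$ identifies
the colimit preserving functors $D^c(\Re)\to\cc V$ with the continuous
homology theories with values in $\cc V$. The homotopy category of
$D^c(\Re)$ is triangulated.

Let $\cc C$ be the opposite of the category of compact objects of
$\shs(k)$. By Proposition~\ref{dilate}, the restriction of $j$ to
$\Sm_k$ is a homotopy invariant Nisnevich sheaf. It therefore extends
uniquely to a limit preserving functor $\shs(k)^\op\to D^c(\Re)$. We
obtain an exact functor
$$\iota:\cc C\longrightarrow D^c(\Re),\qquad
 \iota(\Sigma^\infty_+\Spec A)=jA\quad(A\in\Sm_k).$$

\begin{thm}[Comparison]\label{comparison}
The functor $\iota$ is fully faithful.
\end{thm}

\begin{proof}
For $A\in\Re^\fp$ let $M(A)\in\shs(k)$ be the motivic localization of
$\Sigma^\infty_+h_A$. Thus $\map(M(A),E)=\wt E(A)$ for all $E$. By
Theorem~\ref{A-cdh}(1), the same construction for schemes of finite
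type takes abstract blow-up squares to pushouts. Resolution of
singularities and induction on the dimension show that $M(A)$ is
compact. So $M$ is a functor $\Re^\fp\to\cc C$. Extend it to a
continuous functor $M:\Re\to\Ind(\cc C)$.

For $E\in\cc C$ we have $\map_{\Ind(\cc C)}(E,M(-))=\wt E$. By
Theorem~\ref{extend}, $M$ is a continuous homology theory. Hence there
is a colimit preserving functor
$$\rho:D^c(\Re)\longrightarrow\Ind(\cc C),\qquad\rho j=M.$$
Extend $\iota$ to a colimit preserving functor on $\Ind(\cc C)$. The
composite $\rho\iota$ is equivalent to the identity, because the two
functors have the same restriction to $\Sm_k$.

Let $A\in\Re^\fp$. In $\shs(k)$ the object $M(A)$ is the colimit of
the objects $\Sigma^\infty_+\Spec C$ over the smooth algebras $C$
under $A$. By the definition of $\iota$ we get a natural map
$$jA\longrightarrow\lim_{A\to C}jC=\iota M(A)=\iota\rho jA,$$
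which is an equivalence if $A$ is smooth. By the universal property of
$j$, it comes from a natural transformation $\eta:\id\to\iota\rho$.
This transformation is an equivalence on the thick subcategory
generated by the smooth algebras, and so on $\iota(\cc C)$.

Given $X,Y\in\cc C$, consider the maps
$$\map(X,Y)\xrightarrow{\iota}\map(\iota X,\iota Y)
 \xrightarrow{\rho}\map(\rho\iota X,\rho\iota Y)
 \xrightarrow{\iota}\map(\iota\rho\iota X,\iota\rho\iota Y).$$
The composite of the first two is an equivalence because
$\rho\iota\simeq\id$. The composite of the last two is an equivalence
because $\eta_{\iota X}$ and $\eta_{\iota Y}$ are. Hence all three
maps are equivalences.
\end{proof}

Theorems~\ref{extend} and~\ref{comparison} give the third theorem of
the Introduction. As an illustration, let $\sigma=(t-1)k[t,t^{-1}]$.
The algebra without unit $\sigma^{\otimes q}$ corresponds to
$\Sigma^\infty\bb G_m^{\wedge q}$. For $q\geq1$ the zeroth homotopy
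sheaf of this spectrum is Milnor--Witt $K$-theory, by a theorem of
Morel~\cite{Mo}. We obtain

\begin{cor}
For $q\geq1$ there is an isomorphism
$\Hom_{D^c(\Re)}(j\sigma^{\otimes q},jk)\cong K^{MW}_q(k)$.
\end{cor}

\begin{question}
Over a perfect field of positive characteristic, does every motivic
$S^1$-spectrum extend to a continuous homology theory on all
commutative algebras?
\end{question}

\section{Stabilization}\label{stab}

Let $k$ again be any commutative ring. For a functor $F$ with values
in spectra put
$$\Omega_{\bb G}F(A)=\fib\bigl(F(A[t,t^{-1}])\xrightarrow{t=1}F(A)\bigr).$$
This operation preserves continuous homology theories.

\begin{defs}
A {\it bigraded continuous homology theory\/} is a sequence
$F_0,F_1,\dots$ of objects of $\HT(\CAlg_k)$ together with
equivalences $F_q\simeq\Omega_{\bb G}F_{q+1}$. These form an
$\infty$-category $\HT_{\bb G}(k)$.
\end{defs}

This is the continuous version of the $(S^1,\bb G)$-bispectra
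of~\cite{G2}. The same construction applied to $\shs(k)$ gives the
stable motivic category $SH(k)$. So Theorem~\ref{equiv} already
identifies $SH(k)$ with the bigraded theories on ind-smooth algebras.
For all commutative algebras we combine Corollary~\ref{sheaf} with the
main result of~\cite{EHIK2}.

\begin{thm}\label{bigraded}
Restriction to smooth algebras defines a functor
$\HT_{\bb G}(k)\to SH(k)$. It has a fully faithful left adjoint $l$,
given by
$$(lE)_q(A)=\map_{SH(A)}(\mathbf 1,\bb G_m^{\wedge q}\wedge E_A),$$
where $E_A$ is the base change of $E$ to $A$. Thus $SH(k)$ is the
Verdier quotient of $\HT_{\bb G}(k)$ by the theories which vanish on
smooth algebras.
\end{thm}

\begin{proof}
Let $\cc B$ be defined like $\HT_{\bb G}(k)$, with excision replaced
by Nisnevich descent. By Corollary~\ref{sheaf}, $\HT_{\bb G}(k)$ is a
full subcategory of $\cc B$. For a finitely presented commutative
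algebra $A$, restriction to smooth $A$-algebras gives a functor
$r_A:\cc B\to SH(A)$. It preserves limits and colimits, since these
are computed objectwise on finitely presented algebras. Let $l$ be the
left adjoint of $r_k$.

We claim that the natural map $E_A\to r_AlE$ is an equivalence. It
suffices to check this for the generators
$E=\bb G_m^{\wedge-q}\wedge\Sigma^\infty_+X$, with $X$ smooth and
affine. The object $lE$ is then obtained from the sequence of
presheaves $(\Sigma^\infty X_+\wedge\bb G_m^{\wedge(n-q)})_{n\geq q}$
in three steps. One takes the Nisnevich sheafification, applies the
singular functor $F\mapsto|F(-[\Delta^\bullet])|$, and passes to the
colimit along $\Omega_{\bb G}$. Each step commutes with restriction to
smooth $A$-algebras, and on those the same steps produce $E_A$. This
proves the claim.

Taking $A=k$, we see that $l$ is fully faithful. The claim also gives
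the stated formula for finitely presented $A$. By Theorem~\ref{A-SH}
the right-hand side of the formula is continuous and excisive in $A$.
Hence the formula holds for all $A$, and $l$ takes values in
$\HT_{\bb G}(k)$.
\end{proof}

\begin{cor}
Let $k=\bb C$. Among the bigraded continuous homology theories $F$
equipped with a point of $\Omega^\infty F_0(\bb C)$ there is an
initial one. For this theory $F_0(\bb C)$ is the sphere spectrum.
\end{cor}

\begin{proof}
The initial theory is $l\mathbf 1$. By Levine~\cite{Le}, the
endomorphism spectrum of $\mathbf 1$ in $SH(\bb C)$ is the sphere
spectrum.
\end{proof}

It is asked in~\cite{G2} whether the sphere spectrum arises in this
way from the bispectra on a suitable category of commutative
$\bb C$-algebras. The corollary answers the variant of that question
in which continuity is included among the axioms.

\section{Singular homology theories}\label{sing}

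In this section $k$ is a field of characteristic zero. We construct a
singular theory from the cohomology of a space of two-dimensional
arcs.

\subsection{Completely integrally closed domains}

A commutative domain $D$ with fraction field $K$ is {\it completely
integrally closed\/} if it contains every $s\in K$ for which there is
a non-zero $c\in D$ with $cs^n\in D$ for all $n$. Normal noetherian
domains have this property.

\begin{lem}\label{cic}
Let~\eqref{milnor} be a Milnor square of commutative algebras, and let
$D$ be a completely integrally closed domain. Every homomorphism
$\chi:R\to D$ with $\chi(I)\neq0$ extends uniquely to $S$.
\end{lem}

\begin{proof}
Choose $x\in I$ with $\chi(x)\neq0$. Since $R_x=S_x$, there is a
unique extension $\chi:S\to K$. For $s\in S$ we have
$\chi(x)\chi(s)^n=\chi(xs^n)\in D$ for all $n$. Hence $\chi(s)\in D$.
\end{proof}

Put
$$g_4=x^4+y^4+z^4,\qquad g_5=x^2y^2z,\qquad g=g_4+g_5,\qquad B=k[x,y,z]/(g),$$
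and let $\ff m=(x,y,z)$. For a commutative algebra $C$ put
$B_C=\lim_n(B/\ff m^n\otimes C)$.

\begin{lem}\label{BV}
If $V\supset k$ is a valuation ring of rank at most one, then $B_V$ is
a completely integrally closed domain.
\end{lem}

\begin{proof}
The ring $B_V$ is complete for a filtration whose associated graded
ring is $\Gamma\otimes V$, where $\Gamma=k[x,y,z]/(g_4)$. The algebra
$\Gamma$ is a normal domain after any extension of the ground field.

Let $K$ be the fraction field of $V$, with its absolute value. Choose
a $k$-basis $e_i$ of $\Gamma$, and put
$\|\sum e_i\otimes c_i\|=\max|c_i|$ on $\Gamma\otimes K$. This norm is
multiplicative, because $\Gamma$ remains a domain over the residue
field of $V$. Its unit ball is $\Gamma\otimes V$. Suppose that
$cs^n\in\Gamma\otimes V$ for all $n$, with $c\neq0$. Then $s$ lies in
the normal noetherian domain $\Gamma\otimes K$, and the numbers
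$\|s\|^n$ are bounded. Hence $s\in\Gamma\otimes V$. So
$\Gamma\otimes V$ is a completely integrally closed domain.

The order function on $B_V$ is additive, since the graded ring is a
domain. By completeness, principal ideals of $B_V$ are closed. A
filtered ring whose principal ideals are closed is a completely
integrally closed domain whenever its graded ring is
one~\cite[Ch.~V, \S1, no.~4]{Bou}.
\end{proof}

\subsection{Cohomology of arc spaces}

Let $W_n$ be the left adjoint of the endofunctor
$C\mapsto B/\ff m^n\otimes C$ of $\CAlg_k$; it is given by Weil
restriction. Put $W=\colim W_n$. Then $W_1(A)=A$ and
$$\Hom(W(A),C)=\Hom(A,B_C).$$
The functor $W$ preserves colimits, and hence surjections. Put
$$H(A)=R\Gamma_\et(\Spec A,\bb Z/2).$$
We use the arc-topology and the facts recalled in
Theorem~\ref{A-arc}.

\begin{prop}\label{arcs}
The functor $A\mapsto H(W(A))$ is a continuous homology theory on
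$\CAlg_k$. The natural map $H(A)\to H(W(A))$ is an equivalence for
smooth $A$.
\end{prop}

\begin{proof}
Both $H$ and $W$ are continuous. The algebra $W(A[t])$ is a polynomial
algebra over $W(A)$, which gives homotopy invariance.

Apply $\Spec W(-)$ to a Milnor square~\eqref{milnor}. Write $Y,Y'$ for
the schemes corresponding to $R,S$, and $Z,Z'$ for those corresponding
to $\bar R,\bar S$. Then $Z$ is closed in $Y$ and $Z'=Z\times_YY'$.
Let $V$ be a valuation ring of rank at most one. By Lemmas~\ref{cic}
and~\ref{BV}, every $V$-point of $Y$ either factors through $Z$ or
lifts uniquely to $Y'$. It follows that
$$Y'\sqcup Z\longrightarrow Y\qquad\text{and}\qquad
  Y'\sqcup(Z'\times_ZZ')\longrightarrow Y'\times_YY'$$
are arc-covers. Hence the map from the presheaf pushout
$Y'\sqcup_{Z'}Z$ to $Y$ is locally surjective and locally injective
for the arc-topology. This pushout is a homotopy pushout, because
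$Z'\to Y'$ is a monomorphism. So every arc-sheaf takes the square of
schemes to a cartesian square. Applying this to $H$ proves excision.

If $A$ is smooth, then $\Spec W_{n+1}(A)\to\Spec W_n(A)$ is a torsor
under a vector bundle, by the infinitesimal lifting property. Such a
map induces an equivalence on $H$. Passing to the colimit gives the
last statement.
\end{proof}

\begin{prop}\label{nonzero}
The map $H(B)\to H(W(B))$ is not surjective on $\pi_0$.
\end{prop}

\begin{proof}
The origin is the only singular geometric point of $\Spec B$. Indeed,
Euler's formula gives $4g_4+5g_5=0$ at a singular point, so that
$g_5=0$ there. The equations
$x\partial_xg=y\partial_yg=z\partial_zg=0$ then give $x=y=z=0$.

A $C$-point of $\Spec W(B)$ is a triple $\phi\in B_C^3$ with
$g(\phi)=0$. Its linear part in $x,y,z$ is a matrix
$\Lambda(\phi)\in M_3(C)$. The determinant of $\Lambda$ is a regular
function $d\in W(B)$.

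Let $K$ be an algebraically closed field, and let $\phi$ be a
$K$-point with $d(\phi)\neq0$. Lift $\phi$ to a triple of power
series. Then $g\circ\phi=ug$ for some $u\in K[[x,y,z]]$. The terms of
degree at most one show that $\phi(0)$ is a singular point of
$\Spec B$, so $\phi(0)=0$. The terms of degree four show that
$\Lambda(\phi)$ preserves the Fermat quartic curve $g_4=0$. The
automorphism group of this curve has order $96$. Hence the $96$-th
iterate $\psi$ of $\phi$ has a scalar linear part $\lambda\neq0$.

We still have $g\circ\psi=vg$ for some power series $v$. The terms of
degree four give $v(0)=\lambda^4$. The terms of degree five give
$$\lambda^5g_5\equiv\lambda^4g_5\pmod{(x^3,y^3,z^3)},$$
because $g_4$ and its partial derivatives lie in this ideal. As $g_5$
does not lie in it, $\lambda=1$. Therefore $d(\phi)^{96}=1$.

Thus $d^{96}$ takes only the values $0$ and $1$, and the locus
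$d\neq0$ is open and closed. It contains the point $\phi=(x,y,z)$ and
does not contain the point $\phi=(0,0,0)$. Both points lie over the
origin of $\Spec B$. So the characteristic function of this locus does
not come from $\Spec B$.
\end{proof}

\begin{thm}
There is a non-zero singular theory on $\CAlg_k$, and also on
$\Alg_k$. In particular, a continuous homology theory need not be a
cdh sheaf.
\end{thm}

\begin{proof}
By Propositions~\ref{arcs} and~\ref{nonzero}, the cofibre of
$H\to H\circ W$ is a non-zero singular theory on $\CAlg_k$. It extends
to $\Alg_k$ by Lemma~\ref{abel}. By resolution of singularities, a cdh
sheaf of spectra on schemes of finite type which vanishes on smooth
affine schemes is zero.
\end{proof}

\section{Addendum}

Here we state the quoted results in the form in which they are used.

\begin{thm}[Morel--Voevodsky; see {\cite[\S B.5]{SAG}} and \cite{AHW}]\label{A-nis}
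A functor $F$ from $\CAlg_k$ (respectively $\Sm_k$) to an
$\infty$-category with limits is a Nisnevich sheaf if and only if
$F(0)$ is final and $F$ takes the squares~\eqref{nis} to cartesian
squares. Such a functor extends uniquely to a Nisnevich sheaf on
quasi-compact quasi-separated $k$-schemes (respectively on the smooth
ones). If $U\subset X$ is a quasi-compact open subscheme and $X'\to X$
is \'etale and an isomorphism over $X-U$, then
$F(X)\simeq F(X')\times_{F(X'\times_XU)}F(U)$.
\end{thm}

\begin{thm}\label{A-ring}
All algebras in this statement are commutative.

$(1)$ {\rm(Ferrand~\cite{Fe}; \cite[More on Algebra]{St})}
Given a Milnor square~\eqref{milnor} and an \'etale neighbourhood $S'$
of $S\to\bar S$, the algebra $R'=S'\times_{\bar S}\bar R$ is \'etale
over $R$. Moreover $R'\otimes_RS=S'$ and $R'\otimes_R\bar R=\bar R$.

$(2)$ {\rm(\cite[Tag 07M7]{St})}
Let $S\to\bar S$ be a surjection. Every homomorphism from a smooth
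algebra to $\bar S$ lifts to some \'etale neighbourhood of
$S\to\bar S$.

$(3)$ {\rm(Zariski~\cite{Z})}
If $k$ is a field of characteristic zero, then every valuation ring
containing $k$ is ind-smooth over $k$.
\end{thm}

\begin{thm}\label{A-cdh}
Let $k$ be a field of characteristic zero.

$(1)$ {\rm(Morel--Voevodsky~\cite[\S3.2]{MV}, Voevodsky~\cite[\S4]{V})}
Every $E\in\shs(k)$ satisfies descent for blow-ups of smooth schemes
in smooth centres. Consequently its right Kan extension to $k$-schemes
of finite type is a cdh sheaf.

$(2)$ {\rm(Elmanto--Hoyois--Iwasa--Kelly~\cite[Theorem~3.3.4]{EHIK1})}
Let $F$ be the continuous functor on $\CAlg_k$ determined by a cdh
sheaf of spectra on $k$-schemes of finite type. Suppose that
$$F(V)\simeq F(V_{\ff p})\times_{F(\kappa(\ff p))}F(V/\ff p)$$
for every valuation ring $V\supset k$ and every prime ideal $\ff p$ of
$V$. Then $F$ is excisive.
\end{thm}

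\begin{thm}[\cite{EHIK2}; {\cite[Appendix C]{Ho}}]\label{A-SH}
The functor $R\mapsto SH(R)$ on commutative rings is excisive and nil
invariant. Each $SH(R)$ is compactly generated with compact unit, base
change preserves colimits and compact objects, and the functor
$R\mapsto SH(R)^\omega$ is continuous.
\end{thm}

In a fibre product of such categories, an object is compact if and
only if its components are. So $SH(-)^\omega$ is excisive as well.

A morphism of affine schemes is an {\it arc-cover\/} if every point of
the target with values in a valuation ring of rank at most one lifts
after an extension of such valuation rings.

\begin{thm}[Bhatt--Mathew~\cite{BM}]\label{A-arc}
The functor $A\mapsto R\Gamma_\et(\Spec A,\bb Z/n)$ is a continuous
arc-sheaf, and it is excisive.
\end{thm}

It is classical that this functor is also homotopy invariant when $n$
is invertible in $k$.

\begin{thebibliography}{99}

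\bibitem{AHHR}{\it J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh},
Artin algebraization for pairs with applications to the local
structure of stacks and Ferrand pushouts, Forum Math. Sigma 12 (2024).
\bibitem{AHW}{\it A. Asok, M. Hoyois, M. Wendt}, Affine
representability results in $\bb A^1$-homotopy theory I: vector
bundles, Duke Math. J. 166 (2017), 1923--1953.
\bibitem{BL}{\it A. Beauville, Y. Laszlo}, Un lemme de descente, C. R.
Acad. Sci. Paris 320 (1995), 335--340.
\bibitem{Bh}{\it B. Bhatt}, Algebraization and Tannaka duality, Camb.
J. Math. 4 (2016), 403--461.
\bibitem{BM}{\it B. Bhatt, A. Mathew}, The arc-topology, Duke Math. J.
170 (2021), 1899--1988.
\bibitem{Bou}{\it N. Bourbaki}, Commutative algebra, Chapters 1--7,
Springer-Verlag, 1989.
\bibitem{BC}{\it A. Bouthier, K. \v Cesnavi\v cius}, Torsors on loop
groups and the Hitchin fibration, Ann. Sci. \'Ec. Norm. Sup\'er. 55
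(2022), 791--864.
\bibitem{CT}{\it G. Corti\~nas, A. Thom}, Bivariant algebraic
K-theory, J. reine angew. Math. 610 (2007), 71--123.
\bibitem{EHIK1}{\it E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly}, Cdh
descent, cdarc descent, and Milnor excision, Math. Ann. 379 (2021),
1011--1045.
\bibitem{EHIK2}{\it E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly}, Milnor
excision for motivic spectra, J. reine angew. Math. 779 (2021),
223--235.
\bibitem{Fe}{\it D. Ferrand}, Conducteur, descente et pincement, Bull.
Soc. Math. France 131 (2003), 553--585.
\bibitem{G}{\it G. Garkusha}, Homotopy theory of associative rings,
Adv. Math. 213 (2007), 553--599.
\bibitem{G1}{\it G. Garkusha}, Universal bivariant algebraic
K-theories, J. Homotopy Relat. Struct. 8 (2013), 67--116.
\bibitem{G2}{\it G. Garkusha}, Algebraic Kasparov K-theory. II, Ann.
K-Theory 1 (2016), 275--316.
\bibitem{Ge}{\it S. M. Gersten}, Homotopy theory of rings, J. Algebra
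19 (1971), 396--415.
\bibitem{HR}{\it J. Hall, D. Rydh}, Mayer--Vietoris squares in
algebraic geometry, J. London Math. Soc. 107 (2023).
\bibitem{Ho}{\it M. Hoyois}, A quadratic refinement of the
Grothendieck--Lefschetz--Verdier trace formula, Algebr. Geom. Topol.
14 (2014), 3603--3658.
\bibitem{K}{\it M. Karoubi}, Localisation de formes quadratiques I,
Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974), 359--403.
\bibitem{KV}{\it M. Karoubi, O. Villamayor}, Foncteurs $K^n$ en
alg\`ebre et en topologie, C. R. Acad. Sci. Paris 269 (1969),
416--419.
\bibitem{LT}{\it M. Land, G. Tamme}, On the K-theory of pullbacks,
Ann. of Math. 190 (2019), 877--930.
\bibitem{Le}{\it M. Levine}, A comparison of motivic and classical
stable homotopy theories, J. Topol. 7 (2014), 327--362.
\bibitem{SAG}{\it J. Lurie}, Spectral algebraic geometry, book
manuscript, 2018.
\bibitem{Mo}{\it F. Morel}, $\bb A^1$-algebraic topology over a field,
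Lecture Notes in Mathematics, No.~2052, Springer-Verlag, 2012.
\bibitem{MV}{\it F. Morel, V. Voevodsky}, $\bb A^1$-homotopy theory of
schemes, Publ. Math. IH\'ES 90 (1999), 45--143.
\bibitem{Q}{\it D. Quillen}, Projective modules over polynomial rings,
Invent. Math. 36 (1976), 167--171.
\bibitem{St}{\it The Stacks Project Authors}, The Stacks project,
{\tt stacks.math.columbia.edu}.
\bibitem{T}{\it T. Tan}, Comparison of motivic homotopy theories,
preprint arXiv:2603.11753.
\bibitem{V}{\it V. Voevodsky}, Unstable motivic homotopy categories in
Nisnevich and cdh-topologies, J. Pure Appl. Algebra 214 (2010),
1399--1406.
\bibitem{Vo}{\it T. Vorst}, Localization of the K-theory of polynomial
extensions, Math. Ann. 244 (1979), 33--53.
\bibitem{W}{\it C. Weibel}, Homotopy algebraic K-theory, Contemp.
Math. 83 (1989), 461--488.
\bibitem{Z}{\it O. Zariski}, Local uniformization on algebraic
varieties, Ann. of Math. 41 (1940), 852--896.

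\end{thebibliography}
\end{document}
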